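\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sF}{\mathscr{F}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\title[The finiteness criterion for frontal surfaces]{A Short Proof of the Finiteness Criterion for Frontal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
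Mu\~noz-Cabello, Nu\~no-Ballesteros and Oset Sinha characterised the corank one frontal surfaces of finite frontal codimension by the reducedness of their cuspidal and transverse double point curves.
We give a short, elementary proof of this theorem, based on the remainder of the trapezoidal rule.
The proof removes an auxiliary hypothesis and shows that it is enough to test the transverse double point curve.
\end{abstract}

\maketitle

\section{Introduction}
A holomorphic map-germ $f\colon(\CC^2,S)\to(\CC^3,0)$ is a frontal when its tangent planes extend holomorphically across the singular set.
In corank one, this means that in suitable coordinates
\[
f(x,y)=(x,p(x,y),q(x,y)),\qquad q_y=\mu p_y
\]
for some holomorphic $\mu$.
The frontal codimension of $f$ counts the infinitesimal deformations which keep $f$ frontal, modulo those induced by changes of coordinates.

For surfaces in $\CC^3$, finite $\sA_e$-codimension is detected by the reducedness of the double point curve $D(f)$ (see \cite{MararMond,MararNunoPenafort}).
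The frontal counterpart is the main result of Mu\~noz-Cabello, Nu\~no-Ballesteros and Oset Sinha in \cite{Surfaces}.
They show that $D(f)$ has an equation $p_y^2\tau=0$ and that, provided $p_y$ and $\mu_y$ have an isolated common zero, $f$ has finite frontal codimension exactly when $p_y\tau$ is reduced \cite[Theorem 4.6 and Proposition 4.7]{Surfaces}.

Their proof, which is the only one we know of, passes through a normal form for injective map-germs.
It uses the conservation of the delta invariant, the Gabri\`elov--Lazzeri--L\^e theorem, Zariski's equimultiplicity theorem and Milnor's formulas for plane branches.
It also uses the list of stable frontal singularities and the frontal Mather--Gaffney criterion of \cite{Frontals}, a work which builds on Ishikawa's theory of Legendrian stability \cite{Ishikawa}.
The proof given here needs none of these results.

In Section 2, we list the facts of local analytic geometry that we take for granted.
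In Section 3, we write down the module of frontal deformations directly from its definition, and compute it for folds.

In Section 4, we prove the theorem.
The key step is an identity between the divided differences $P$ and $Q$ of $p$ and $q$.
The trapezoidal rule for $\int\mu\,dp$ gives
\[
Q=\tfrac12\big(\mu(x,y)+\mu(x,y')\big)P+(y'-y)^2R,
\]
where $R$ is holomorphic and symmetric in $y,y'$.
Taking determinants of multiplication modulo $P$, we obtain the equation $p_y^2\tau=0$ at once.
We also obtain a determinantal formula for $\tau$, from which the singularities of $f$ can be read.
The resulting criterion (Theorem \ref{thm: main}) holds for multi-germs, makes no assumption on the zeros of $p_y$ and $\mu_y$, and shows that $p_y\tau$ is reduced as soon as $\tau$ is.

\section{Preliminaries}
All maps are holomorphic, and our notation is that of \cite{MondNuno}.
We write $\OO_2$ and $\OO_3$ for the rings of function germs on $(\CC^2,S)$ and $(\CC^3,0)$, where $S$ is a finite set.
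Given $f\colon(\CC^2,S)\to(\CC^3,0)$, the space $T\sA_ef$ consists of the fields $df\circ v+\eta\circ f$ along $f$, where $v$ and $\eta$ are vector fields on the source and on the target.

Besides the Weierstrass division theorem and the Morse lemma with parameters, we shall use the following standard facts (see \cite{GrauertRemmert,MondNuno}).
\begin{enumerate}
\item[(F1)] The direct image of a coherent sheaf by a finite map is coherent, and its stalk at a point is the direct sum of the stalks along the fibre.
\item[(F2)] A coherent sheaf has a finite-dimensional stalk at $0$ if and only if it vanishes on a punctured neighbourhood of $0$.
\item[(F3)] If a module $L$ is the cokernel of a square matrix, the determinant of that matrix generates the Fitting ideal $\Fitt_0(L)$, which depends only on $L$. For a cyclic module, $\Fitt_0(\OO/I)=I$.
\item[(F4)] The set underlying a curve germ has finitely many branches and is smooth away from the base point. A function on a branch either vanishes identically or has no zeros close to the base point, except perhaps the point itself. A finite map sends each branch onto a branch, immersively away from the base point.
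\end{enumerate}

We call $\sigma\in\OO_2$, and the space $V(\sigma)$, \textbf{reduced} if $\sigma$ is non-zero and square-free at each point of $S$; units are allowed.
Equivalently, $d\sigma\neq0$ on $V(\sigma)\setminus S$ near $S$.
If $\sigma$ vanishes on $S$, this is the same as asking that its critical points be isolated.

\section{Frontal map-germs and their deformations}
\begin{definition}
A map-germ $f\colon(\CC^n,S)\to(\CC^{n+1},0)$ is \textbf{frontal} if $\nu\circ df=0$ for some $1$-form $\nu$ along $f$ without zeros.
We denote by $\sF(f)$ the set of velocities $\partial_tf_t|_{t=0}$ of the frontal unfoldings $(f_t,t)$ of $f$, and we put
\[
M(f)=\sF(f)/T\sA_ef .
\]
The \textbf{frontal codimension} of $f$ is $\dim_\CC M(f)$, and $f$ is \textbf{$\sF$-finite} when this number is finite.
\end{definition}

Changes of coordinates take frontal unfoldings to frontal unfoldings, so $M(f)$ depends only on the $\sA$-class of $f$, up to isomorphism.

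From now on, $f\colon(\CC^2,S)\to(\CC^3,0)$ is a frontal of corank $1$.
As in \cite{Surfaces}, this allows immersive branches, and every branch is assumed to be generically immersive.
Take linear coordinates $(X,Y,Z)$ such that $x=X\circ f$ is a submersion and $\nu(\partial_Z)\neq0$ at each point of $S$.
Complete $x$ to coordinates $(x,y)$ so that $y$ takes distinct values at the points of $S$.
Then $S\subset\{0\}\times\CC$, and the relation $\nu(f_y)=0$ gives the \textbf{prenormal form} (cf.\ \cite{Nuno})
\[
f=(x,p,q),\qquad q_y=\mu p_y .
\]
Conversely, such a germ is frontal, with $\nu=(\mu p_x-q_x)\,dX-\mu\,dY+dZ$; the same is true if $x$ stands for several variables.
Since $f_y=p_y\cdot(0,1,\mu)$, the non-immersive points form the set $V(p_y)$, and
\begin{equation}\label{eq: B}
\beta_y\in(p_y)\quad\text{for every }\beta\in B:=f^*\OO_3 .
\end{equation}

The next description of $\sF(f)$ can be found in \cite[\S3]{Frontals}. We include a direct proof.

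\begin{lemma}\label{lemma: module}
We have $M(f)\cong E/T$, where
\[
E=\{(b,c)\in\OO_2^{\oplus2}: c_y-\mu b_y\in(p_y)\},\qquad
T=\OO_2\cdot(p_y,q_y)+B\cdot(p_x,q_x)+B^{\oplus2}.
\]
\end{lemma}

\begin{proof}
Composing an unfolding with $(x+tv,y)$, $v\in\OO_2$, adds $vf_x=v\cdot(1,p_x,q_x)$ to its velocity.
We may therefore work modulo $\OO_2f_x$, where each field has a unique representative $(0,b,c)$ and $T\sA_ef$ becomes $T$.

Let $(0,b,c)$ be the velocity of a frontal unfolding $(f_t,t)$, with $1$-form $\nu_t+\rho\,dt$.
As $\rho=-\nu_t(\partial_tf_t)$, the form $\nu_t$ has no zeros.
As $f$ is generically immersive, $\nu_0$ is a unit times $\nu$.
Differentiating $\nu_t(\partial_yf_t)=0$ at $t=0$ and using $f_y=p_y\cdot(0,1,\mu)$, we get $c_y-\mu b_y\in(p_y)$.

Conversely, if $c_y-\mu b_y=mp_y$, put $\tilde p=p+tb$ and $\tilde q=q+tc+t^2\int mb_y\,dy$.
Then $\tilde q_y=(\mu+tm)\tilde p_y$, so $(x,\tilde p,\tilde q,t)$ is a frontal unfolding with velocity $(0,b,c)$.
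\end{proof}

Because $q_y=\mu p_y$, the germ $f$ is finite if and only if $p(0,y)\not\equiv0$ near each point of $S$.
In that case
\begin{equation}\label{eq: vertical}
V(p_y)\text{ is a curve, possibly empty, and $x$ is constant on none of its branches.}
\end{equation}
We then choose a finite representative $(x,p)\colon N\to U$ whose fibre over $0$ is $S$, so that $f\colon N\to U\times\CC$ is finite too.
By \textbf{shrinking} we mean replacing $U$ by a smaller neighbourhood of $0$ and $N$ by its preimage.
For $z\in f(N)$, we write $f^z$ for the multi-germ of $f$ at the whole fibre $f^{-1}(z)$.
Up to translations, it is again in prenormal form.

The sheaf argument behind the classical Mather--Gaffney criterion (see \cite{MondNuno}) now applies directly.

\begin{lemma}\label{lemma: sheaf}
The germ $f$ is $\sF$-finite if and only if it is finite and, after shrinking, $M(f^z)=0$ for all $z\in f(N)\setminus\{0\}$.
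\end{lemma}

\begin{proof}
If $f$ is not finite, then $f(0,y)\equiv0$ near some point of $S$.
At that point, the map $(b,c)\mapsto b(0,y)$ sends $E$ onto all germs in $y$ (take $c=\int\mu b_y\,dy$), and it sends $T$ into the linear span of $1$ and $p_x(0,y)$.
So $f$ is not $\sF$-finite.

If $f$ is finite, the formulas for $E$ and $T$ define sheaves $\mathcal E$ and $\mathcal T$ on $U\times\CC$.
The first is the kernel of
\[
(f_*\OO_N)^{\oplus2}\to f_*\big(\OO_N/(p_y)\big),\qquad (b,c)\mapsto c_y-\mu b_y,
\]
which is $\OO_{U\times\CC}$-linear by \eqref{eq: B}.
The second is the image of a morphism $f_*\OO_N\oplus\OO_{U\times\CC}^{\oplus3}\to(f_*\OO_N)^{\oplus2}$.
By (F1), $\mathcal E/\mathcal T$ is coherent with stalks $M(f^z)$, and we conclude by (F2).
\end{proof}

\subsection{Fold surfaces}
A \textbf{cuspidal edge} is a mono-germ $\sA$-equivalent to $(x,y^2,y^3)$.
The following facts are known: see Mond \cite{Mond} and \cite[\S3.1]{Surfaces} for folds, and \cite{KRSUY} for the real version of the second item.
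We prove them in the form we need.

\begin{lemma}\label{lemma: fold}
For $h\in\CC\{x,s\}$, put $f_h=(x,y^2,y^3h(x,y^2))$. Let $a\in V(p_y)$.
\begin{enumerate}
\item If $p_{yy}(a)\neq0$, the germ of $f$ at $a$ is $\sA$-equivalent to some $f_h$.
\item The germ of $f$ at $a$ is a cuspidal edge if and only if $p_{yy}(a)\mu_y(a)\neq0$. For $f_h$ at $(x,0)$, this condition reads $h(x,0)\neq0$.
\item $M(f_h)\cong\CC\{x,s\}/(h,h_x,sh_s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, the Morse lemma with parameters reduces $p$ to $p_0(x)+y^2$.
Changes in the target remove $p_0$ and the part of $q$ which is even in $y$.
The condition $q_y\in(y)$ then forces $q\in(y^3)$.

For the second item, $p_{yy}(a)\neq0$ says that the local algebra of $f$ at $a$ has dimension $2$.
Since $\nu_y=\mu_y\cdot(p_x\,dX-dY)$ at $a$, the condition $\mu_y(a)\neq0$ says that the lift $(f,[\nu])$ of $f$ to $PT^*\CC^3$ is immersive at $a$.
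Both properties are $\sA$-invariant.
For $f_h$ we have $\mu=\frac12y(3h+2sh_s)$ with $s=y^2$, so $p_{yy}\mu_y=3h$ on $y=0$.
In particular, both properties hold for a cuspidal edge.
Conversely, if they hold, then $f$ is equivalent to $f_h$ with $h$ a unit, and we divide $Z$ by $h(X,Y)$.

For the third item, let $K=\CC\{x,y^2\}$, so that $\OO_2=K\oplus yK$ and $B=K\oplus y^3hK$.
Since $\mu\in(y)$, we have $E=\OO_2\times(K\oplus y^3K)$.
Dividing by $K^{\oplus2}\subseteq T$ amounts to keeping odd parts, so $E/K^{\oplus2}=yK\times y^3K$.
The odd part of $(p_y,q_y)$ is $(2y,0)$, which generates the first factor.
In the second factor, the only non-zero contributions of the generators of $T$ over $K$ come from $(0,q)$, $(p_x,q_x)$ and $y\cdot(p_y,q_y)$.
They are $y^3h$, $y^3h_x$ and $y^3(3h+2sh_s)$.
\end{proof}

\section{Double point curves of a frontal surface}
The splitting of the double point curve into a doubled cuspidal curve and a residual curve was found by Marar and Tari \cite{MararTari} for discriminants, and extended to frontals in \cite{Surfaces}.
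We first derive it from an explicit identity, and then deduce the finiteness criterion.

\subsection{Equation of the double point space}
Let $f$ be finite.
Put $W=\{(x,y,y'): (x,y),(x,y')\in N\}$, let $\pi\colon W\to N$ be the map which forgets $y'$, and consider the holomorphic functions
\[
P=\frac{p(x,y')-p(x,y)}{y'-y},\qquad Q=\frac{q(x,y')-q(x,y)}{y'-y}
\]
on $W$. They define the complex space $D^2(f)=V(P,Q)$.
Off the diagonal $y=y'$, this is the space given by $f(x,y')=f(x,y)$, so it also accounts for the intersections between different branches of $f$.
The \textbf{double point space} is $D(f)=V(\lambda)$, where $\lambda$ generates $\Fitt_0(\pi_*\OO_{D^2(f)})$.
Its points are those which are non-immersive or not alone in their fibre.

\begin{theorem}\label{thm: equation}
If $f$ is a finite frontal in prenormal form, then $\lambda=p_y^2\tau$ for some $\tau\in\OO_2$.
\end{theorem}

\begin{definition}[\cite{Surfaces}]
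The \textbf{cuspidal curve} of $f$ is $C(f)=V(p_y)$, and its \textbf{transverse double point curve} is $D_+(f)=V(\tau)$.
\end{definition}

The proof rests on the following lemma.
For $p=y$, it is the classical remainder formula of the trapezoidal rule, and $-2R$ is the divided difference $q[y,y,y',y']$.
Divided differences with repeated nodes were used for equidimensional map-germs in \cite{MararMontaldiRuas}.

\begin{lemma}\label{lemma: trapezoid}
Let $\bar\mu=\frac12(\mu(x,y)+\mu(x,y'))$.
There is a holomorphic function $R$ on $W$, symmetric in $y$ and $y'$, such that
\[
Q=\bar\mu P+(y'-y)^2R,\qquad R(x,y,y)=\tfrac1{12}(\mu_yp_{yy}-\mu_{yy}p_y).
\]
\end{lemma}

\begin{proof}
Off the diagonal, the first equation defines $R$ and shows that it is symmetric.
Near the diagonal, write $y=w-u$ and $y'=w+u$. Then
\[
2u\,(Q-\bar\mu P)=\int_{-u}^{u}\big(\mu(x,w+v)-\bar\mu\big)\,p_y(x,w+v)\,dv .
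\]
Up to terms of order at least $3$ in $(u,v)$, the integrand is
\[
\mu_yp_y\,v+\mu_yp_{yy}\,v^2+\tfrac12\mu_{yy}p_y\,(v^2-u^2),
\]
with all derivatives taken at $(x,w)$.
The integral is therefore $\frac23(\mu_yp_{yy}-\mu_{yy}p_y)u^3$ plus a holomorphic multiple of $u^4$.
Now divide by $8u^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: equation}]
The hypersurface $V(P)$ is closed in $N\times_UN$, so $\pi\colon V(P)\to N$ is finite.
By Weierstrass division, $A=\pi_*\OO_{V(P)}$ is locally free over $\OO_N$.
For a function $G$ on $W$, let $\Nm(G)$ be the determinant of multiplication by $G$ on $A$ (equal to $1$ if $A=0$).
It generates $\Fitt_0(A/GA)$, so we can take $\lambda=\Nm(Q)$.
By Lemma \ref{lemma: trapezoid},
\[
\lambda=\Nm(y'-y)^2\Nm(R).
\]
Finally, $A/(y'-y)A=\OO_N/(p_y)$, so $\Nm(y'-y)$ is a unit times $p_y$.
\end{proof}

The proof shows that $\tau$ is a unit times $\Nm(R)$. In other words,
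\begin{equation}\label{eq: tau}
(\tau)=\Fitt_0(\pi_*\OO_\Gamma),\qquad\text{where }\Gamma=V(P,R).
\end{equation}

\begin{example}
For the swallowtail $(x,y^3+3xy,y^4+2xy^2)$ we find $\mu=\frac43y$, $P=y^2+yy'+y'^2+3x$ and $R=\frac13(y+y')$.
Setting $y'=-y$ in $P$ gives $\tau=y^2+3x$, up to a unit.
\end{example}

\subsection{Points of the transverse double point curve}
We say that $z\in f(N)$ is a \textbf{regular point} if $f^z$ is an immersive mono-germ, a \textbf{cuspidal point} if $f^z$ is a cuspidal edge, and a \textbf{transverse double point} if $f^z$ consists of two immersions with distinct tangent planes.
We recognise these points by comparing $D_+(f)$ with $\Gamma$, in the way $D(f)$ is compared with $D^2(f)$ in the $\sA$-finite case \cite{MararMond,MararNunoPenafort}.

\begin{proposition}\label{prop: local}
Let $f$ be finite and $a\in N$.
\begin{enumerate}
\item $\tau(a)\neq0$ if and only if $f(a)$ is a regular or cuspidal point.
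\item Suppose that $f(a')=f(a)$ with $a'\neq a$. Then $d\tau$ is non-zero at both $a$ and $a'$ if and only if $f(a)$ is a transverse double point.
\item If $a$ is alone in its fibre, $\tau(a)=0$ and $d\tau_a\neq0$, then $\partial_y$ is tangent to $D_+(f)$ at $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $a=(x,y)$.
By \eqref{eq: tau}, $\tau(a)\neq0$ exactly when $\Gamma$ has no point over $a$.
The off-diagonal points of $\Gamma$ over $a$ correspond to the other points in the fibre of $f$ through $a$.
By Lemma \ref{lemma: trapezoid}, $(x,y,y)\in\Gamma$ if and only if $p_y=p_{yy}\mu_y=0$ at $a$.
The first item now follows from Lemma \ref{lemma: fold}(2).

For the other items, we claim that $\tau$ has order $1$ at $a$ if and only if
\begin{itemize}
\item[$(*)$] $\Gamma$ has exactly one point over $a$, and at that point the complex space $\Gamma$ is a smooth curve on which $\pi$ is immersive.
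\end{itemize}
Indeed, the order of a determinant at a point is at least the corank of the matrix there.
So if $\tau$ has order $1$, the algebra $(\pi_*\OO_\Gamma)_a$ is generated by $1$ as a module, by Nakayama's lemma.
By (F3) it equals $\OO_{N,a}/(\tau)$, which gives $(*)$.
Conversely, under $(*)$ this algebra is the local ring of a smooth curve in $N$, whose ideal is $(\tau)$ by (F3).

For the second item, let $a'=(x,y')$.
Near $(x,y,y')$, the space $\Gamma$ is defined by $f(x,y')-f(x,y)=0$.
The Jacobian matrix of these equations has columns
\begin{equation}\label{eq: jacobian}
f_x(a')-f_x(a),\quad -f_y(a),\quad f_y(a')\quad\text{in }\{0\}\times\CC^2 .
\end{equation}
Hence $\Gamma$ is a smooth curve there if and only if $\im df_a+\im df_{a'}=\CC^3$.
In that case, $\pi$ is immersive on $\Gamma$ if and only if $f_y(a')\neq0$.
Thus $(*)$ holds at both $a$ and $a'$ precisely when the fibre is $\{a,a'\}$ and the two branches are immersive and transverse.

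For the third item, $(*)$ holds and the point of $\Gamma$ over $a$ lies on the diagonal.
Since $P$ and $R$ are symmetric, their differentials at this point kill $\partial_y-\partial_{y'}$.
This vector is therefore tangent to $\Gamma$, and it projects to $\partial_y$.
\end{proof}

In particular, we recover the first item of \cite[Proposition 4.7]{Surfaces}.

\begin{corollary}
If $\lambda/p_y$ has order $1$ at each point of $S$, then $0$ is a cuspidal point or a transverse double point.
\end{corollary}

\begin{proof}
If $S$ has several points, $\tau$ vanishes on $S$, necessarily to order $1$, and Proposition \ref{prop: local}(2) applies.
If $S=\{a\}$, then $p_y(a)=0$, since otherwise $p_y\tau$ would be a unit by Proposition \ref{prop: local}(1).
So $\tau(a)\neq0$, and the same item shows that $0$ is cuspidal.
\end{proof}

\subsection{Surfaces of finite frontal codimension}
We can now prove the main result.

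\begin{theorem}\label{thm: main}
Let $f\colon(\CC^2,S)\to(\CC^3,0)$ be a frontal of corank $1$, written in prenormal form.
If $f$ is $\sF$-finite, then it is finite.
If $f$ is finite, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $f$ is $\sF$-finite;
\item[(b)] after shrinking, each point of $f(N)\setminus\{0\}$ is a regular, cuspidal or transverse double point;
\item[(c)] $\lambda/p_y=p_y\tau$ is reduced;
\item[(d)] $C(f)$ and $D_+(f)$ are both reduced;
\item[(e)] $D_+(f)$ is reduced.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is part of Lemma \ref{lemma: sheaf}, and (c)$\Rightarrow$(d)$\Rightarrow$(e) are trivial.

\smallskip
(b)$\Rightarrow$(c).
We use Proposition \ref{prop: local} and Lemma \ref{lemma: fold}(2).
Over a regular point, $p_y\tau\neq0$.
Over a cuspidal point, $\tau\neq0$ and $p_y$ has order $1$.
Over a transverse double point, $p_y\neq0$ and $\tau$ has order $1$.
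So $p_y\tau$ has order at most $1$ outside $S$.

\smallskip
(e)$\Rightarrow$(b).
Shrink so that $d\tau\neq0$ on $D_+(f)\setminus S$.
By Proposition \ref{prop: local}(1) and (2), each $z\neq0$ with several preimages is a transverse double point.
In particular, the points of $C(f)\setminus S$ are alone in their fibres.
By Proposition \ref{prop: local}(3), $x$ would be constant on any common branch of $C(f)$ and $D_+(f)$, so there is no such branch, by \eqref{eq: vertical}.
After shrinking, $\tau\neq0$ on $C(f)\setminus S$, and these points map to cuspidal points by Proposition \ref{prop: local}(1).
The remaining points of $f(N)\setminus\{0\}$ are regular.

\smallskip
(b)$\Rightarrow$(a).
By Lemma \ref{lemma: sheaf}, we need to check that $M(f^z)=0$ in each of the three cases.
At a cuspidal point, this is Lemma \ref{lemma: fold}(3) with $h=1$.
In the other two cases, $f^z$ is equivalent to the inclusion of one or two coordinate planes.
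The normal components of a field along $f^z$ then extend to different components of a field on the target, so $T\sA_ef^z$ contains every field.

\smallskip
(a)$\Rightarrow$(b).
Shrink so that $M(f^z)=0$ for all $z\neq0$, using Lemma \ref{lemma: sheaf}.

We begin with the multiple points, following Mather's general position argument (see \cite{MondNuno}).
Translating each branch of $f^z$ independently gives a frontal unfolding, so the fields in $\sF(f^z)=T\sA_ef^z$ take arbitrary values on $f^{-1}(z)$.
Hence the natural map
\begin{equation}\label{eq: position}
\CC^3\longrightarrow\bigoplus_{a\in f^{-1}(z)}\CC^3/\im df_a
\end{equation}
is onto for $z\neq0$.
In particular, $\im df_a+\im df_{a'}=\CC^3$ for any two points of such a fibre.
By \eqref{eq: jacobian} off the diagonal and \eqref{eq: vertical} on it, $D^2(f)$ has dimension at most $1$, and so does the set $D$ underlying $D(f)$.
By (F4), we can shrink so that $f$ immerses the smooth curve $D\setminus S$ in the smooth curve $f(D)\setminus\{0\}$.

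If $z\neq0$ has several preimages, they all lie in $D$.
The tangent line to $f(D)$ at $z$ is then contained in the kernel of \eqref{eq: position}, so the direct sum has dimension at most $2$.
Each summand has dimension $1$ or $2$, according to whether $a$ is immersive or not.
Therefore $z$ is a transverse double point.

Now let $a\in C(f)\setminus S$, which we have just shown to be alone in its fibre.
For the germ of $f$ at $a$ we have $(y,\int\mu\,dy)\in E=T$, so $y=vp_y+\alpha p_x+\beta$ for some $v\in\OO_{N,a}$ and $\alpha,\beta\in B$.
Differentiating in $y$ and using \eqref{eq: B}, we obtain
\[
1=v(a)\,p_{yy}(a)+\alpha(a)\,p_{xy}(a).
\]
Thus $dp_y\neq0$ on $C(f)\setminus S$.
If $p_{yy}$ vanished along a branch of $C(f)$, then $\partial_y$ would be tangent to that branch, contradicting \eqref{eq: vertical}.
After shrinking, $p_{yy}\neq0$ on $C(f)\setminus S$.

By Lemma \ref{lemma: fold}, the germ of $f$ at $a\in C(f)\setminus S$ is now equivalent to some $f_h$ for which $(h,h_x,sh_s)$ is the unit ideal.
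Then $h(x,0)\not\equiv0$, so $f$ has cuspidal edges arbitrarily close to $a$.
It follows that $p_{yy}\mu_y$ vanishes identically on no branch of $C(f)$.
After a last shrinking it has no zeros on $C(f)\setminus S$, and all these points map to cuspidal points.
The remaining points of $f(N)\setminus\{0\}$ are regular.
\end{proof}

\begin{remark}
Unless $f$ is an immersive mono-germ, $\lambda/p_y$ vanishes on $S$, and (c) says that its critical points are isolated.
So (a)$\Leftrightarrow$(c) is the second item of \cite[Proposition 4.7]{Surfaces}, without the hypothesis on $V(p_y,\mu_y)$ made there.
In fact, each of the five conditions implies $V(p_y,\mu_y)\subseteq S$, by (b) and Lemma \ref{lemma: fold}(2).
\end{remark}

\end{document}
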